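# Double centralizers and irreducible multiplicity spaces in discrete branching laws

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a connected complex semisimple group, $G'$ a connected reductive algebraic subgroup, and $\mathcal A=U(\mathfrak g)^{\mathfrak g'}$. For a $\mathfrak g$-module $V$ and a $\mathfrak g'$-module $W$, the algebra $\mathcal A$ acts on $\operatorname{Hom}_{\mathfrak g'}(W,V)$. We study these $\mathcal A$-modules.

Let $\mathfrak q=\mathfrak l+\mathfrak u$ be a parabolic subalgebra, $F$ a finite-dimensional simple $\mathfrak l$-module, and $M(F)=U(\mathfrak g)\otimes_{U(\mathfrak q)}F$. Let $\Lambda$ be the infinitesimal character of $F$ plus $\rho(\mathfrak u)$. We call $F$

- *good* if $\operatorname{Re}\langle\Lambda,\alpha^\vee\rangle<0$,
- *weakly good* if $\operatorname{Re}\langle\Lambda,\alpha^\vee\rangle\le0$,
- *antidominant* if $\langle\Lambda,\alpha^\vee\rangle\notin\mathbb Z_{>0}$,

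in each case for all roots $\alpha$ of $\mathfrak u$. Each condition implies the next. Primes denote the corresponding objects for $\mathfrak g'$.

### Known results

If $V$ is simple and is a sum of finite-dimensional simple $\mathfrak g'$-modules, its multiplicity spaces are simple $\mathcal A$-modules (Harish-Chandra; Lepowsky–McCollum [LM]). Beyond this case, the best results I know are Kitagawa's [Ki1]. In the first two, $\mathfrak q$ is *weakly $\mathfrak g'$-compatible*. This implies that $\mathfrak q\cap\mathfrak g'$ is parabolic and that $\mathfrak u=(\mathfrak u\cap\mathfrak g')\oplus(\mathfrak u\cap\mathfrak g'^\perp)$. Such a $\mathfrak q$ is *quasi-abelian* if the weights of the first summand have nonnegative inner products with those of the second.

1. [Ki1, Theorem 1.1] If $\mathfrak q$ is quasi-abelian and $F$ is good, then $M(F)|_{\mathfrak g'}$ is semisimple and every $\operatorname{Hom}_{\mathfrak g'}(M'(F'),M(F))$ is simple or zero. Without the quasi-abelian condition, and under regularity assumptions, there are upper bounds for the length and sufficient conditions for simplicity [Ki1, Corollaries 5.6, 5.8, 5.9].
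2. [Ki1, Theorem 1.3] The analogue of Theorem 1.1 holds for cohomologically induced modules if, in addition, $K'$ is transitive on $K/L_K$.
3. [Ki1, Theorems 5.20, 5.31] Multiplicity spaces are simple for holomorphic discrete series under holomorphic embeddings. They are also simple for discretely decomposable restrictions of discrete series of simple groups to symmetric subgroups.

Related work gives explicit branching laws for symmetric pairs [Os1, Os2], criteria for discrete decomposability [Ki2], and the form of symmetry breaking operators [ØV]. I know of no later improvement of 1–3.

### New results

A $\mathfrak g$-module is *Kostant positive* if all its $\operatorname{ad}\mathfrak g$-finite linear endomorphisms come from $U(\mathfrak g)$. For a parabolic $\mathfrak q'\subset\mathfrak g'$, let $\mathcal O'$ be the parabolic category $\mathcal O$. Write $M'(\nu)$ for its generalized Verma modules and $T(\nu)$ for its indecomposable tilting modules.

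**Theorem A.** *Suppose that $\mathfrak q'=\mathfrak q\cap\mathfrak g'$ is parabolic in $\mathfrak g'$. Let $M=M(F)$ be simple and Kostant positive; both properties hold whenever $F$ is antidominant.*

1. *The algebra $\mathcal A$ is dense in $\operatorname{End}_{\mathfrak g'}(M)$: on any finitely generated $\mathfrak g'$-submodule, every $\mathfrak g'$-endomorphism of $M$ agrees with an element of $\mathcal A$.*
2. *As a $\mathfrak g'$-module, $M\cong\bigoplus_\nu T(\nu)\otimes E_\nu$. The nonzero $E_\nu$ are naturally simple, pairwise non-isomorphic $\mathcal A$-modules.*
3. *For every $W\in\mathcal O'$, the $\mathcal A$-module $\operatorname{Hom}_{\mathfrak g'}(W,M)$ has finite length. Its composition factors are the nonzero $E_\nu$, with multiplicities $\dim\operatorname{Hom}_{\mathfrak g'}(W,T(\nu))$. In particular,*
$$\operatorname{length}\operatorname{Hom}_{\mathfrak g'}(M'(\mu),M)=\sum_{\nu:\,E_\nu\ne0}\bigl(T(\nu):M'(\mu)\bigr).$$

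Theorem A removes the quasi-abelian, compatibility and regularity hypotheses, allows infinite multiplicities, and gives the exact composition factors. When $M|_{\mathfrak g'}$ is semisimple, it recovers the irreducibility in [Ki1, Theorem 1.1]. The hypothesis on $\mathfrak q'$ is necessary for $M$ to be locally finite under a Borel subalgebra of $\mathfrak g'$, because elements outside $\mathfrak q$ act freely on $M$.

For the second theorem, let $G_{\mathbb R}$ be a connected semisimple Lie group with finite center and Cartan involution $\theta$. Let $G'_{\mathbb R}$ be any closed connected $\theta$-stable subgroup. Write $\mathfrak g=\mathfrak k+\mathfrak p$ and $\mathfrak g'=\mathfrak k'+\mathfrak p'$, and let $K,K'$ be the complexified maximal compact subgroups. Let $\operatorname{pr}:\mathfrak g\to\mathfrak g'$ be the orthogonal projection for the Killing form.

Let $\mathfrak q$ be $\theta$-stable, with $\mathfrak l=\mathfrak q\cap\bar{\mathfrak q}$. Let $Q_K\supset L_K$ be the corresponding subgroups of $K$, and let $F$ be an $(\mathfrak l,L_K)$-module. With $\Gamma^i$ denoting the derived Zuckerman functors, put
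$$Y=K/Q_K,\qquad \mathcal L_{\mathfrak q}(F)=\Gamma^{\dim Y}_{K,L_K}M(F).$$
Each $y\in Y$ gives a conjugate $\mathfrak q_y$ of $\mathfrak q$, with nilradical $\mathfrak u_y$. Set
$$\mathfrak w_y=\operatorname{pr}(\mathfrak u_y\cap\mathfrak p)\subset\mathfrak p'.$$

**Theorem B.** *Let $V=\mathcal L_{\mathfrak q}(F)\neq0$. Assume one of the following.*

**(a)** *$F$ is weakly good, and $\mathfrak w_y\subset\mathfrak u_y$ for all $y\in Y$.*

**(b)** *$F=\mathbb C_{\lambda-2\rho(\mathfrak u)}$ with $\operatorname{Re}\langle\lambda,\alpha^\vee\rangle\le0$ for all roots $\alpha$ of $\mathfrak u$, and the spaces $\mathfrak w_y$ are isotropic of constant dimension.*

*Then $\mathfrak q'=N_{\mathfrak k'}(\mathfrak q\cap\mathfrak p')+(\mathfrak q\cap\mathfrak p')$ is a $\theta$-stable parabolic subalgebra of $\mathfrak g'$, and*
$$V\cong\bigoplus_{F'}\mathcal L_{\mathfrak q'}(F')\otimes E_{F'}$$
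*as a $U(\mathfrak g')\otimes\mathcal A$-module. The $F'$ that occur are weakly good, and good if $F$ is good. The $\mathcal L_{\mathfrak q'}(F')$ that occur are simple, with distinct infinitesimal characters. Each multiplicity space $E_{F'}$ is a simple $\mathcal A$-module.*

Weak compatibility and transitivity together imply $\mathfrak w_y\subset\mathfrak u_y$ for all $y$. So the complete reducibility and irreducibility in [Ki1, Theorem 1.3] hold without the quasi-abelian condition, and in the weakly good range.

The parameters in (b) include those of all irreducible unitary representations with nonzero $(\mathfrak g,K)$-cohomology [VZ]. For these, isotropy follows from discrete decomposability (§7). Neither compatibility nor transitivity is assumed in (b).

**Corollary C.** *Let $V$ be the Harish-Chandra module of a discrete series, or of a nonzero limit of discrete series, of $G_{\mathbb R}$. Let $G'_{\mathbb R}$ be any subgroup as above for which $V|_{\mathfrak g'}$ is discretely decomposable. Then every nonzero multiplicity space is a simple $\mathcal A$-module. In particular, $V|_{\mathfrak g'}$ is multiplicity-free if and only if the image of $\mathcal A$ in $\operatorname{End}V$ is commutative.*

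Section 8 shows that lengths greater than one occur in Theorem A, and that constant dimension cannot be omitted from Theorem B(b).

## 2. Preliminaries

Let $U_n$ be the standard filtration of $U(\mathfrak g)$, with the adjoint action. A linear map between modules over a Lie algebra $\mathfrak a$ is *$\mathfrak a$-finite* if it generates a finite-dimensional $\mathfrak a$-module. Composites of such maps are $\mathfrak a$-finite. Since $U(\mathfrak g)$ is a semisimple $\mathfrak g'$-module, we have:

**(2.1)** If $u\in U(\mathfrak g)$ restricts to a $\mathfrak g'$-linear map on a $\mathfrak g'$-submodule $W$ of a $\mathfrak g$-module, then $u$ agrees on $W$ with an element of $\mathcal A$.

Let $\mathfrak r\subset\mathfrak g$ be a subalgebra with $\mathfrak r\cap\mathfrak g'=\mathfrak q'$, and let $A$ be an $\mathfrak r$-module. Put $N=\mathfrak g/(\mathfrak r+\mathfrak g')$. By the Poincaré–Birkhoff–Witt theorem, the filtration $U(\mathfrak g')U_nA$ of $U(\mathfrak g)\otimes_{U(\mathfrak r)}A$ has successive quotients
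$$U(\mathfrak g')\otimes_{U(\mathfrak q')}(S^nN\otimes A).\tag{2.2}$$
Here $x_1\cdots x_n\otimes v$ corresponds to the class of $x_1\cdots x_nv$.

Every Verma module is Kostant positive [Jo, 6.4], and its annihilator is generated by central elements (Duflo; [Di, 8.4.3]). The following lemma is essentially known; compare [GJ, Theorem 4.4]. It also holds for reductive Lie algebras.

**Lemma 1.** *If $F$ is antidominant, then $M(F)$ is simple and Kostant positive.*

*Proof.* Choose a Borel subalgebra in $\mathfrak q$, and represent $\Lambda$ by a weight antidominant for $\mathfrak l$. Then $\Lambda$ is the smallest element of its orbit under its integral Weyl group.

Let $\Delta\to F$ be the Verma module of $\mathfrak l$ covering $F$. It is projective in the category $\mathcal O$ of $\mathfrak l$. Let $A$ be $\Delta$ or $F$. The weight $\mu$ of a singular vector in $M(A)$ satisfies $\Lambda\le\mu+\rho\le w\Lambda$ for some $w\in W_{\mathfrak l}$. The vector therefore lies in $A$.

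Thus $M(F)$ is simple. Moreover, the natural map from $M(A)$ to the weight module coinduced from $A$ through the opposite parabolic is injective. It is bijective by comparison of characters. So, for any finite-dimensional $G$-module $E$,
$$\operatorname{Hom}_{\mathfrak g}(E\otimes M(\Delta),M(A))\cong\operatorname{Hom}_{\mathfrak l}(E\otimes\Delta,A),$$
naturally in $A$. Since $E\otimes\Delta$ is projective, every homomorphism $E\otimes M(F)\to M(F)$ lifts to a homomorphism $E\otimes M(\Delta)\to M(\Delta)$. The Verma module $M(\Delta)$ is Kostant positive, and hence so is $M(F)$. ∎

## 3. Proof of Theorem A

Let $Q\supset L$ be the subgroups of $G$ corresponding to $\mathfrak q\supset\mathfrak l$, and put $Q'=Q\cap G'$. We may assume that $L$ contains a Levi subgroup $L'$ of $Q'$.

### An injective $Q$-module

The $\mathfrak q$-module $F^*\otimes M$ is a quotient of $U(\mathfrak g)\otimes F^*\otimes F$, so it is a rational $Q$-module. The $\mathfrak l$-linear projection $M\to F$ induces a $Q$-map
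$$F^*\otimes M\longrightarrow\operatorname{Ind}_L^Q(F^*\otimes F).$$
Simplicity gives $M^{\mathfrak u}=F$. So the map is injective on $\mathfrak u$-invariants, and hence injective. Both sides have the character of $F^*\otimes F\otimes S(\mathfrak u^*)$, so it is bijective. Thus $F^*\otimes M$ is an injective $Q$-module, and
$$R\longmapsto\operatorname{Hom}_{\mathfrak q}(F,M\otimes R)\cong(F^*\otimes F\otimes R)^L\tag{3.1}$$
is exact on rational $Q$-modules.

### Proof of (1)

The variety $G/G'$ is affine; let $o$ be its base point. Since $Q'$ is parabolic in $G'$, the set $G'Q$ is closed in $G$, and so is $QG'$. Hence $Z=Qo\cong Q/Q'$ is a smooth closed subvariety of $G/G'$. Let $I\subset\mathbb C[G/G']$ be its ideal.

The normal space to $Z$ at $o$ is $N=\mathfrak g/(\mathfrak q+\mathfrak g')$, so $I^n/I^{n+1}=\operatorname{Ind}_{Q'}^Q(S^nN)^*$. The value at $o$ of the class of $f\in I^n$ is the functional $x_1\cdots x_n\mapsto(x_1\cdots x_nf)(o)$. By (3.1) and Frobenius reciprocity, we obtain a surjection
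$$\operatorname{Hom}_{\mathfrak q}(F,M\otimes I^n)\twoheadrightarrow\operatorname{Hom}_{\mathfrak q'}(S^nN\otimes F,M).\tag{3.2}$$

An element $\Psi$ of the left side extends to a $\mathfrak g$-map $\Psi:M\to M\otimes R$, for some finite-dimensional $G$-submodule $R\subset\mathbb C[G/G']$. Put $\Psi_o=(1\otimes\operatorname{ev}_o)\Psi$. This endomorphism is $\mathfrak g'$-linear. It is also $\mathfrak g$-finite, since it lies in the image of the equivariant map $R^*\to\operatorname{End}M$. By Kostant positivity and (2.1), $\Psi_o$ comes from $\mathcal A$.

Put $M_n=U(\mathfrak g')U_nF$ and $M_{-1}=0$. Derivatives of order less than $n$ of functions in $I^n$ vanish at $o$. By the Leibniz rule, $\Psi_o$ therefore vanishes on $M_{n-1}$, and
$$x_1\cdots x_n\otimes v\longmapsto\Psi_o(x_1\cdots x_nv)$$
is the image of $\Psi$ under (3.2).

Now suppose $\phi\in\operatorname{End}_{\mathfrak g'}(M)$ vanishes on $M_{n-1}$. By (2.2), $\phi|_{M_n}$ is given by an element of the right side of (3.2). Choose a preimage $\Psi$. Then $\phi-\Psi_o$ vanishes on $M_n$. By induction, every $\mathfrak g'$-endomorphism agrees on each $M_n$ with an element of $\mathcal A$. This proves (1).

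### Proof of (2) and (3)

The variety $Q/\exp\mathfrak u'$ is a principal $L'$-bundle over $Z$, so it is affine. Restriction from $Q$ to $\exp\mathfrak u'$ therefore preserves injective modules [CPS]. Hence $F\otimes F^*\otimes M$ and its direct summand $M$ are injective over $\exp\mathfrak u'$.

It follows that every $\mathfrak l'$-semisimple extension $0\to M\to\widetilde M\to M'(\mu)\to0$ splits: the generating $\mathfrak l'$-type lifts to $\widetilde M^{\mathfrak u'}$. The same then holds for any quotient with a finite generalized Verma flag.

Fix a central character $\chi$ of $\mathfrak g'$, and denote primary components by a superscript $\chi$. By (2.2), $M_n^\chi\in\mathcal O'$ has a generalized Verma flag. By [Ri], it embeds in a tilting module $T_n$ with a cokernel that also has such a flag. By the preceding paragraph, the inclusion $M_n^\chi\to M^\chi$ extends to $T_n$. The image of this extension lies in some $M_{n'}^\chi$. Thus $M^\chi$ is a direct limit of tilting modules.

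Let $T$ be the sum of the finitely many $T(\nu)$ belonging to $\chi$. Put $B=\operatorname{End}_{\mathfrak g'}(T)$, with primitive idempotents $e_\nu$ and one-dimensional simple left modules $S_\nu$. The right $B$-module $P=\operatorname{Hom}_{\mathfrak g'}(T,M)$ is a direct limit of projectives, so it is flat. Since $B$ is finite-dimensional, $P$ is projective, and
$$P\cong\bigoplus_\nu E_\nu\otimes e_\nu B,\qquad E_\nu:=P\otimes_BS_\nu .$$
For $W\in\mathcal O'$, the natural maps
$$P\otimes_BT\to M^\chi,\qquad P\otimes_B\operatorname{Hom}_{\mathfrak g'}(W,T)\to\operatorname{Hom}_{\mathfrak g'}(W,M^\chi)\tag{3.3}$$
are isomorphisms. Indeed, this is true for tilting modules in place of $M^\chi$, and it passes to direct limits.

The first isomorphism gives the decomposition in (2). By definition, each $E_\nu$ is a module over $\operatorname{End}_{\mathfrak g'}(M)$. That algebra contains $\prod_\nu\operatorname{End}_{\mathbb C}E_\nu$, so the nonzero $E_\nu$ are simple and pairwise non-isomorphic over it. Elements of $P$ have finitely generated images, so by (1) the same holds over $\mathcal A$.

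Finally, $S_\nu$ occurs in $\operatorname{Hom}_{\mathfrak g'}(W,T)$ exactly $\dim\operatorname{Hom}_{\mathfrak g'}(W,T(\nu))$ times. Apply the exact functor $P\otimes_B-$ to a composition series and use (3.3). Since $\dim\operatorname{Hom}(M'(\mu),T(\nu))=(T(\nu):M'(\mu))$, this proves (3). ∎

## 4. A density property preserved by translation

Say that a $\mathfrak g$-module $X$ has *property* (D) if every $\mathfrak g'$-finite endomorphism of $X$ agrees, on any given finitely generated $\mathfrak g'$-submodule, with an element of $U(\mathfrak g)$. If $X$ has (D) and $X|_{\mathfrak g'}$ is semisimple, then its nonzero multiplicity spaces are simple $\mathcal A$-modules, by (2.1).

**Lemma 2.** *Let $X$ be a simple $\mathfrak g$-module with $X|_{\mathfrak g'}$ semisimple. Suppose that each simple $\mathfrak g'$-submodule $W$ is Kostant positive and that $\mathfrak g\otimes W$ is semisimple. Suppose also that non-isomorphic such $W$ have different infinitesimal characters. Then $X$ has* (D).

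*Proof.* Fix a simple $W\subset X$, so that $X=\bigcup_n U_nW$. Each surjection $U_1\otimes U_nW\to U_{n+1}W$ has semisimple source, so it splits over $\mathfrak g'$. By induction, the multiplication map $U_n\otimes W\to U_nW$ has a $\mathfrak g'$-linear section. Write it as $v\mapsto\sum_i u_i\otimes g_i(v)$, where $(u_i)$ is a basis of $U_n$. The maps $g_i$ are $\mathfrak g'$-finite.

Let $f:W\to X$ be $\mathfrak g'$-finite. Its image lies in some $U_nW$, and then $f=\sum_i u_i\circ(g_if)$. Each $g_if$ comes from $U(\mathfrak g')$ by Kostant positivity. So $f$ comes from $U(\mathfrak g)$.

By (2.1), each multiplicity space is therefore generated over $\mathcal A$ by any nonzero element, and so is simple. These simple modules have at most countable dimension, so their endomorphisms are scalars. They are pairwise non-isomorphic, because $\mathcal A$ contains the center of $U(\mathfrak g')$.

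Consider a finite direct sum $\bigoplus_j W_j\subset X$ of simple submodules. The Jacobson density theorem gives $p_j\in\mathcal A$ acting as the identity on $W_j$ and as zero on the other summands. Given a $\mathfrak g'$-finite endomorphism $f$, choose $v_j\in U(\mathfrak g)$ agreeing with $f$ on $W_j$. Then $\sum_j v_jp_j$ agrees with $f$ on $\bigoplus_j W_j$. ∎

Let $F$ be antidominant. Put $F_m=F\otimes\mathbb C_{-2m\rho(\mathfrak u)}$ and $\Lambda_m=\Lambda-2m\rho(\mathfrak u)$. Fix $m\ge1$, and let $E$ be the simple $G$-module with highest weight $2m\rho(\mathfrak u)$. Let $\tau X$ be the $\Lambda$-primary component of $E\otimes X$.

For the integral root system, $\Lambda_m$ is regular and $\Lambda$ lies in the closure of its chamber. Hence, for $w\in W_{\mathfrak l}$, the functor $\tau$ sends the Verma module with parameter $w\Lambda_m$ to the one with parameter $w\Lambda$ [Hu, Theorem 7.6]. Comparing characters and using Lemma 1, we get
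$$\tau M(F_m)\cong M(F).\tag{4.1}$$

The next proof uses the ring-theoretic form of the translation principle; compare [Vo].

**Lemma 3.** *Let $X$ be a simple $\mathfrak g$-module with infinitesimal character $\Lambda_m$ and property* (D). *Then $\tau X$ is simple or zero, and has* (D).

*Proof.* Let $\Delta$ be the Verma module with parameter $\Lambda_m$, and put
$$R=\operatorname{End}E\otimes\bigl(U(\mathfrak g)/\operatorname{Ann}\Delta\bigr).$$
This algebra acts faithfully on $E\otimes\Delta$. By Duflo's theorem it also acts on $E\otimes X$, which is a simple $R$-module.

Let $\delta:U(\mathfrak g)\to R$ be the diagonal map. Since $E\otimes\Delta$ has finite length, the center of $U(\mathfrak g)$ has finite-dimensional image under $\delta$. Let $e$ be the idempotent of this image belonging to $\Lambda$. Then $eRe$ acts faithfully, by $\mathfrak g$-finite operators, on the Verma module $\tau\Delta$. Kostant positivity gives
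$$eRe=e\,\delta(U(\mathfrak g)).$$
Hence $\tau X=e(E\otimes X)$ is simple or zero.

Extend a $\mathfrak g'$-finite endomorphism $f$ of $\tau X$ by zero to $E\otimes X$. Its matrix entries are $\mathfrak g'$-finite endomorphisms of $X$. A finitely generated $\mathfrak g'$-submodule $W\subset\tau X$ lies in $E\otimes W_1$ for some finitely generated $W_1\subset X$. By (D), some $r\in R$ agrees with $f$ on $E\otimes W_1$. Then $ere$ agrees with $f$ on $W$, and it comes from $U(\mathfrak g)$. ∎

## 5. The geometry behind Theorem B

Put $x^*=-\theta\bar x$ for $x\in\mathfrak g$, and let $\kappa$ be the Killing form. Then $\kappa(x,z^*)$ is a Hermitian inner product, and $(\operatorname{ad}x)^*=\operatorname{ad}x^*$. The parabolic $\mathfrak q$ is the sum of the nonnegative eigenspaces of some $H\in i\mathfrak k_{\mathbb R}$. Likewise $\mathfrak q_y$ is defined by a $K_{\mathbb R}$-conjugate $H_y$ of $H$, depending continuously on $y$.

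In case (a), the spaces $\mathfrak w_y\subset\mathfrak u_y$ are isotropic. They have constant dimension, because $\operatorname{pr}$ is an idempotent endomorphism of the vector bundle $(\mathfrak u_y\cap\mathfrak p)_y$. So in both cases the $\mathfrak w_y$ are isotropic of constant dimension.

The $\kappa$-orthogonal complement of $\mathfrak w_y$ in $\mathfrak p'$ is $\mathfrak s_y=\mathfrak q_y\cap\mathfrak p'$. We omit the subscript at the base point. For symmetric pairs, the parabolic $\mathfrak q'$ below was introduced by Oshima [Os1].

**Lemma 4.** *All the $\mathfrak w_y$ are $K'$-conjugate. The subalgebra $\mathfrak q'=N_{\mathfrak k'}(\mathfrak s)+\mathfrak s$ is parabolic, with nilradical $\mathfrak u'=\mathfrak w+[\mathfrak s,\mathfrak w]$.*

*Proof.* Write $\operatorname{ad}H_y|_{\mathfrak p}$ as the difference of its positive and negative parts. Let $A_+,A_-\ge0$ be their compressions to $\mathfrak p'$. The images of $A_+$ and $A_-$ are $\mathfrak w_y$ and $\overline{\mathfrak w_y}$. By isotropy, these are orthogonal for the Hermitian product. Also
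$$A_+-A_-=\operatorname{ad}(\operatorname{pr}H_y)|_{\mathfrak p'}.$$
Hence $\mathfrak w_y$ is the sum of the positive eigenspaces of $\operatorname{pr}H_y$ on $\mathfrak p'$, and $\mathfrak s_y$ is the sum of the nonnegative ones.

Let $\xi_y$ be the conjugate of $\operatorname{pr}H_y$ in a fixed closed Weyl chamber of $\mathfrak k'$. It depends continuously on $y$. Under a small change of $y$, the set of weights of $\mathfrak p'$ that are positive on $\xi_y$ can only grow. Their total multiplicity is the constant $\dim\mathfrak w_y$. Since $Y$ is connected, this set is constant. So the $\mathfrak w_y$ are conjugate.

The parabolic of $\mathfrak g'$ defined by $\operatorname{pr}H$ meets $\mathfrak p'$ in $\mathfrak s$. Hence $\mathfrak q'$ is a subalgebra containing this parabolic. Its nilradical is its orthogonal complement in $\mathfrak g'$. An element $z\in\mathfrak k'$ is orthogonal to $[\mathfrak s,\mathfrak w]$ exactly when $[z,\mathfrak s]\subset\mathfrak s$. This gives the formula for $\mathfrak u'$. ∎

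In particular,
$$\mathfrak u'\subset\mathfrak q\cap\mathfrak g'\subset\mathfrak q',\qquad\text{and }\ \mathfrak u'\subset\mathfrak u\ \text{ in case (a)}.\tag{5.1}$$

**A fibration.** The map $y\mapsto\mathfrak w_y$ is a $K'$-equivariant morphism from $Y$ onto $Y'=K'/Q'_K$. Its fiber $Y_0$ through the base point is connected, because $Y=K'\times^{Q'_K}Y_0$ and $Q'_K$ are connected.

Blanchard's lemma [BSU, Proposition 4.2.1] says that the action of a connected group descends along any proper morphism $f$ with $f_*\mathcal O=\mathcal O$. So $Y'=K/J$ for a parabolic $J\supset Q_K$, and
$$Y_0=J/Q_K,\qquad K=K'J,\qquad K'\cap J=Q'_K.$$

Let $C=J\cap\bar J$. This is a Levi subgroup of $J$ containing $L_K$, and $K'\cap C=L'_K$. We claim that
$$K'/L'_K=K/C.\tag{5.2}$$
The left side is open in the right side, by dimension. Also $K/C$ is the adjoint orbit of some $\eta\in i\mathfrak k_{\mathbb R}$. Since $\eta$ has minimal length in its $K'$-orbit, that orbit is closed by the Kempf–Ness theorem. This proves (5.2).

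**A subalgebra.** Let $\mathfrak j,\mathfrak c$ be the Lie algebras of $J,C$. Define
$$\mathfrak v=\bigcap_{y\in Y_0}\mathfrak q_y\cap\mathfrak p,\qquad \mathfrak r=\mathfrak j+\mathfrak v,\qquad N=\mathfrak g/(\mathfrak r+\mathfrak g').$$
The space $\mathfrak v$ is $J$-stable and $[\mathfrak v,\mathfrak v]\subset\mathfrak q\cap\mathfrak k$, so $\mathfrak r$ is a subalgebra. Since $\mathfrak s_y=\mathfrak s$ on $Y_0$, we have
$$\mathfrak r=\mathfrak c+(\mathfrak r\cap\mathfrak q),\qquad \mathfrak r\cap\mathfrak g'=(\mathfrak r+\mathfrak q)\cap\mathfrak g'=\mathfrak q'.\tag{5.3}$$

Since $\mathfrak k\subset\mathfrak r+\mathfrak g'$ and $[\mathfrak s,\mathfrak p]\subset\mathfrak k$, the space $\mathfrak s$ acts trivially on $N$. By Lemma 4, so does $\mathfrak u'$. Thus $N$ is a quotient of $\mathfrak g/[\mathfrak u',\mathfrak g]$, and $\mathfrak{sl}_2$-theory gives:

**(5.4)** For each root of $\mathfrak u'$, the coroot has only nonpositive eigenvalues on $N$.

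This automatic property takes the place of the quasi-abelian hypothesis.

Finally, put $\mathfrak m=\mathfrak r\cap\bar{\mathfrak r}=\mathfrak c+(\mathfrak v\cap\bar{\mathfrak v})$. It is reductive and contains $\mathfrak l'$. The ideal $\mathfrak m_1$ generated by $\mathfrak m\cap\mathfrak p$ lies in $\mathfrak l$. Its orthogonal complement $\mathfrak m_2$ in $\mathfrak m$ is an ideal that lies in $\mathfrak c$ and contains $\mathfrak u\cap\mathfrak c$.

## 6. Proof of Theorem B

We construct an intermediate module $X$ by inducing only from $L_K$ to $C$. We prove (D) for a distant translate of $X$, and then translate back.

### Facts about Zuckerman functors

**(Z1)** For weakly good $F$, the module $\mathcal L_{\mathfrak q}(F)$ is simple or zero, with infinitesimal character $\Lambda$. It is nonzero if $F$ is good [KV, Theorem 0.50].

**(Z2)** The functors $\Gamma^i$ preserve infinitesimal characters. They commute with direct sums, translation functors, and restriction of the Lie algebra. On $\Gamma^i_{K',L'_K}X$, the algebra $\mathcal A$ acts by functoriality from its action on $X$ [KV; BW, I.8].

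**(Z3)** Under (5.2), $\Gamma^i_{K,C}X\cong\Gamma^i_{K',L'_K}X$ as $\mathfrak g$-modules, for every $(\mathfrak g,C)$-module $X$. Indeed, restricting functions from $K$ to $K'$ identifies the standard complexes. This idea is due to Gross–Wallach [GW]; see the proof of [Ki1, Lemma 5.25].

**(Z4)** Put $s=\dim(\mathfrak u\cap\mathfrak c)$. If $M(F)$ is simple, then $\Gamma^i_{C,L_K}M(F)=0$ for $i\ne s$. The bottom-layer map $\Gamma^s_{C,L_K}(U(\mathfrak c)F)\to\Gamma^s_{C,L_K}M(F)$ is injective. If $F$ is replaced by $F_m$ with $m$ large, the image of this map generates the target over $\mathfrak g$ [Ki1, Proposition 3.3, Lemmas 3.4 and 3.7].

### Two positivity statements

Let $h=h^*$, and let $\mathfrak a\subset\mathfrak g$ be $\operatorname{ad}h$-stable. Write $\rho(\mathfrak a)(h)$ for half the trace of $h$ on $\mathfrak a$, and $|\mathfrak a|_h$ for half the sum of its positive eigenvalues. For a finite-dimensional module $A$, let $\operatorname{top}_hA$ be the largest real part of an eigenvalue of $h$.

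For $h\in\mathfrak l$, work in a $*$-stable Cartan subalgebra of $\mathfrak l$ containing $h$, and put
$$d_h(F)=\operatorname{top}_hF+\rho(\mathfrak u)(h)+|\mathfrak l|_h=\max_{w\in W_{\mathfrak l}}\operatorname{Re}(w\Lambda)(h).$$
The second equality follows by choosing positive roots of $\mathfrak l$ that are nonnegative on $h$. Define $d'_h$ for finite-dimensional $\mathfrak l'$-modules by the first formula, using $\mathfrak u'$ and $\mathfrak l'$. All constituents of such a module are weakly good exactly when $d'_h\le0$ for every coroot $h$ of $\mathfrak u'$. Strict inequalities characterize goodness.

**Lemma 5.** *Let $0\ne x\in\mathfrak g$ and $h=[x,x^*]$.*

1. *If $\mathfrak a$ is stable under $x$ and $h$, then $\rho(\mathfrak a)(h)\ge0$. Equality holds only if $\mathfrak a$ is stable under $x^*$.*
2. *If $x\in\mathfrak q$ and $h\in\mathfrak l$, then $h$ is a nonnegative combination of coroots of $\mathfrak q$. If moreover $x\in\mathfrak u$, then $d_h(F)\le0$ for weakly good $F$, and $d_h(F)<0$ for good $F$.*

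*Proof.* (1) Write $\operatorname{ad}x$ in block triangular form with respect to $\mathfrak a$ and its Hermitian complement. If $b$ is the off-diagonal block, the trace of $h$ on $\mathfrak a$ is $\operatorname{tr}bb^*$.

(2) Let $x_\beta$ be the root components of $x$. Taking Cartan components gives $h=\sum_\beta[x_\beta,x_\beta^*]$. Each nonzero term is a positive multiple of $\beta^\vee$, and both claims follow. (Compare [Ki1, Lemma 5.15].) ∎

### Step 1. The intermediate module

In case (a), first replace $\mathfrak q$ by the larger parabolic $N_{\mathfrak k}(\mathfrak q\cap\mathfrak p)+(\mathfrak q\cap\mathfrak p)$. This changes neither $\mathfrak u\cap\mathfrak p$ nor $\mathfrak q'$, and adds only compact roots to the Levi factor. By induction in stages [KV, Corollary 11.86] and the Borel–Weil–Bott theorem, $V$ is induced from a finite-dimensional simple module of the new Levi factor, with the same $\Lambda$. So we may assume
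$$N_{\mathfrak k}(\mathfrak u\cap\mathfrak p)=\mathfrak q\cap\mathfrak k\qquad\text{in case (a)}.\tag{6.1}$$
In case (b) we make no change. There $F$ is good, since $\Lambda=\lambda-\rho$.

Put
$$X=\Gamma^s_{C,L_K}M(F),\qquad X_0=\Gamma^s_{C,L_K}(U(\mathfrak c)F)\subset X.$$
Write $X^m,X_0^m,V^m$ for the modules obtained from $F_m$. By (Z4), the spectral sequence for $\Gamma_{K,C}\circ\Gamma_{C,L_K}$ collapses. With (Z3), this gives
$$V^m\cong\Gamma^{\dim Y'}_{K',L'_K}X^m\qquad(m\ge0).\tag{6.2}$$

By (5.3), $U(\mathfrak c)F$ is $\mathfrak r$-stable, and hence so is $X_0$. As an $\mathfrak m$-module, $X_0$ is described by the Borel–Weil–Bott theorem for the ideal $\mathfrak m_2$. It is finite-dimensional and semisimple. It is generated under $\mathfrak u\cap\mathfrak c$ by an $(\mathfrak l\cap\mathfrak m)$-summand of
$$F\otimes\textstyle\bigwedge^{s}(\mathfrak u\cap\mathfrak c),\tag{6.3}$$
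namely the sum of the $L_K$-types whose lowest weight is antidominant for $\mathfrak c$.

### Step 2. The space $X_0$ is nonzero

Choose positive roots of $\mathfrak k$ inside $\mathfrak q\cap\mathfrak k$. Let $\mu$ be the lowest weight of an $L_K$-type in $F$. Let $h=[x,x^*]$ be the coroot of a simple root of $\mathfrak k$ whose root vector $x$ lies in $\mathfrak u\cap\mathfrak k$. Since the half-sum of the positive roots of $\mathfrak k$ takes the value $1$ on $h$, we have $\rho(\mathfrak u\cap\mathfrak k)(h)\le1+|\mathfrak l|_h$. Hence
$$\bigl(\mu+2\rho(\mathfrak u\cap\mathfrak k)\bigr)(h)\le d_h(F)+1-\rho(\mathfrak u\cap\mathfrak p)(h).$$
By Lemma 5, the right side is less than $1$. Strictness comes from (6.1) in case (a), and from goodness in case (b). The left side is an integer, so it is nonpositive.

Thus $\mu+2\rho(\mathfrak u\cap\mathfrak k)$ is antidominant for $\mathfrak k$. It differs from $\mu+2\rho(\mathfrak u\cap\mathfrak c)$ by a character of $\mathfrak c$. So $X_0\ne0$ by (6.3).

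### Step 3. The main estimate

*Claim.* For each coroot $h$ of $\mathfrak u'$, there is $\varepsilon>0$ such that
$$d'_h(X_0^m)\le-m\varepsilon\qquad(m\ge0),\tag{6.4}$$
with strict inequality if $F$ is good.

Use a $*$-stable Cartan subalgebra of $\mathfrak l'$, and write $h=[x,x^*]$ with $x\in\mathfrak u'$ a root vector. Conjugating $\mathfrak g'$ by an element of $C\cap K_{\mathbb R}$ conjugates $\mathfrak q'$, $x$ and $h$. It preserves the hypotheses and leaves $Y_0$, $\mathfrak r$ and $X_0$ unchanged. Since $h\in\mathfrak m_1\oplus\mathfrak m_2$, we can move its $\mathfrak m_2$-component into an antidominant chamber in this way. So we may assume that $h\in\mathfrak l$ and that $h$ has nonpositive eigenvalues on $\mathfrak u\cap\mathfrak c$.

Put $c=-\rho(\mathfrak u\cap\mathfrak c)(h)\ge0$. Then
$$\operatorname{top}_hX_0\le\operatorname{top}_hF-2c,\qquad |\mathfrak l'|_h\le|\mathfrak l|_h+c,\qquad \rho(\mathfrak u')(h)\le\rho(\mathfrak u)(h)+c.\tag{6.5}$$
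The first inequality follows from (6.3). The second follows from
$$\mathfrak l'\subset\mathfrak m=(\bar{\mathfrak u}\cap\mathfrak c)\oplus(\mathfrak l\cap\mathfrak m)\oplus(\mathfrak u\cap\mathfrak c).$$
For the third, compute the trace $-2\rho(\mathfrak u)(h)$ of $h$ on $\mathfrak g/\mathfrak q$ using the filtration
$$\mathfrak q\subset\mathfrak q+\mathfrak r\subset\mathfrak q+\mathfrak r+\mathfrak g'\subset\mathfrak g.$$
By (5.3), the successive quotients are $\bar{\mathfrak u}\cap\mathfrak c$, then $\mathfrak g'/\mathfrak q'$, then a quotient of $N$. The traces on them are $2c$, then $-2\rho(\mathfrak u')(h)$, then a nonpositive number by (5.4). This proves (6.5).

In case (a), adding the three inequalities gives $d'_h(X_0)\le d_h(F)$. Since $x\in\mathfrak u$ by (5.1), Lemma 5 shows that $d_h(F)$ is nonpositive, and negative if $F$ is good.

In case (b), choose positive roots of $\mathfrak l'$ that are nonpositive on $h$. Together with the roots of $\mathfrak u'$ they form a positive system in which $h$ is a positive coroot. So $\rho(\mathfrak u')(h)-|\mathfrak l'|_h\ge1$. With the first and third inequalities of (6.5), this gives
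$$d'_h(X_0)\le\operatorname{top}_hF+2\rho(\mathfrak u)(h)-1=\operatorname{Re}\lambda(h)-1.$$
This is negative by Lemma 5(2), because $x\in\mathfrak q$.

Replacing $F$ by $F_m$ lowers either bound by $2m\rho(\mathfrak u)(h)$. By (5.1), $x\in\mathfrak q$ and $x^*\notin\mathfrak q$. Lemma 5(1) therefore gives $\rho(\mathfrak u)(h)>0$. The claim follows.

### Step 4. The submodule generated by $X_0^m$

The module $U(\mathfrak g)X_0^m$ is a quotient of $U(\mathfrak g)\otimes_{U(\mathfrak r)}X_0^m$, on which $\mathfrak l'$ acts semisimply. By (2.2), the latter is filtered by modules $M'(F')$, where $F'$ runs through the $\mathfrak l'$-constituents of $S(N)\otimes X_0^m$.

By (5.4) and (6.4), each such $F'$ is weakly good, and good if $F$ is good. By Lemma 1, each $M'(F')$ is simple and Kostant positive. Simple generalized Verma modules are both standard and costandard in $\mathcal O'$, so extensions between them split. Hence $U(\mathfrak g)X_0^m$ is a direct sum of such modules $M'(F')$.

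If $m$ is large, (6.4) shows that every $F'$, and every $\mathfrak l'$-constituent of $\mathfrak g\otimes F'$, is good. The same argument then shows that each $\mathfrak g\otimes M'(F')$ is semisimple.

Suppose now that $U(\mathfrak g)X_0^m$ is simple over $\mathfrak g$. We check that non-isomorphic summands have different infinitesimal characters. Any two weights of this module differ by a weight of $U(\mathfrak g)$. So all the parameters $\Lambda'$ have the same imaginary part on the coroots of $\mathfrak g'$. Represent each $\Lambda'$ by a weight antidominant for $\mathfrak l'$; its real part is then antidominant for $\mathfrak g'$. If two such parameters are Weyl conjugate, their real parts coincide, as do their restrictions to the center. So the parameters are equal, and the two modules $F'$ are isomorphic.

### Step 5. Conclusion

Fix $m$ large. By (Z4), $X^m=U(\mathfrak g)X_0^m$. By Step 4, it is a direct sum of modules $M'(F')$ with $F'$ good.

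Every exact sequence $0\to X_1\to X^m\to X_2\to0$ of $\mathfrak g$-modules therefore splits over $\mathfrak g'$. So it stays exact under the functor in (6.2). By (Z1) for $\mathfrak g'$, that functor kills no nonzero $X_i$. Since $V^m$ is simple, $X^m$ is simple.

Step 4 now verifies all the hypotheses of Lemma 2, so $X^m$ has (D). By (4.1) and (Z2), $X\cong\tau X^m$. By Lemma 3 and Step 2, $X$ is simple, has (D), and equals $U(\mathfrak g)X_0$.

Step 4 with $m=0$ gives
$$X\cong\bigoplus_{F'}M'(F')\otimes E_{F'}.$$
Here the $F'$ are weakly good (good if $F$ is), and the infinitesimal characters of the $M'(F')$ are distinct. By (D), each $E_{F'}$ is a simple $\mathcal A$-module.

Apply (6.2) and (Z2), and discard the terms with $\mathcal L_{\mathfrak q'}(F')=0$. By (Z1), the result is the decomposition asserted in Theorem B. ∎

## 7. Proof of Corollary C

For a good character $F$, the associated variety of $\mathcal L_{\mathfrak q}(F)$ is $\operatorname{Ad}(K)(\mathfrak u\cap\mathfrak p)$; see [Ko, §2]. The same holds for a nonzero $V=\mathcal L_{\mathfrak q}(F)$ with $F$ a weakly good character. Indeed, $V$ is a summand of $E\otimes V^m$, and by adjunction $V^m$ embeds in $E^*\otimes V$.

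If $V|_{\mathfrak g'}$ is discretely decomposable, then $\operatorname{pr}$ maps the associated variety into the nilpotent cone of $\mathfrak g'$ [Ko, Corollary 3.4]. Each $\mathfrak w_y$ is then a linear space of nilpotent elements, and so is isotropic.

Discrete series and their nonzero limits have the form $\mathcal L_{\mathfrak q}(F)$ with $\mathfrak q$ a Borel subalgebra and $F$ weakly good. Isotropy gives $\mathfrak w_y\subset\mathfrak s_y\subset\mathfrak q_y$. The nilpotent elements of a Borel subalgebra lie in its nilradical, so $\mathfrak w_y\subset\mathfrak u_y$. Thus Theorem B(a) applies.

The last assertion follows because a simple module of at most countable dimension over a commutative $\mathbb C$-algebra is one-dimensional. ∎

## 8. Examples

**Length two in Theorem A.** Let $\mathfrak g'=\mathfrak{sl}_3$ be diagonal in $\mathfrak{sl}_3\oplus\mathfrak{sl}_3$. Write $\Delta(\mu)$ for the Verma module of highest weight $\mu-\rho$, and take $M=\Delta(-\rho)\boxtimes\Delta(-\rho)$. The parameter is good and the Borel subalgebra is compatible.

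By (2.2), the module $\Delta(-3\rho-a\alpha_1-b\alpha_2)$ occurs $\min(a,b)+1$ times in a Verma flag of $M|_{\mathfrak g'}$, for $a,b\ge0$. In the Weyl orbit of $\mu=(-3,-4,7)$, only $\mu$ and $\nu=(-4,-3,7)$ occur, with multiplicities $1$ and $2$.

Here $T(\nu)=\Delta(\nu)$, while $T(\mu)$ has the two Verma factors $\Delta(\mu)$ and $\Delta(\nu)$. So this primary component of $M$ is $T(\mu)\oplus T(\nu)$. By Theorem A, $\operatorname{Hom}_{\mathfrak g'}(\Delta(\nu),M)$ has length two. Thus both conclusions of [Ki1, Theorem 1.1] fail if the quasi-abelian hypothesis is simply deleted.

**Theorem B without transitivity.** Let $G'_{\mathbb R}$ be simple of Hermitian type, embedded diagonally in a product of copies of itself. Take a tensor product of cohomological modules $A_{\mathfrak q_i}(\lambda_i)$ with $\mathfrak u_i\cap\mathfrak p'\subset\mathfrak p'^+$. Assume equality for one $i$, so that one factor is a holomorphic discrete series.

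Then $\mathfrak w_y=\mathfrak p'^+$ for every $y$, and Theorem B(b) applies. There can be arbitrarily many factors, so $K'$ can have infinitely many orbits on $Y$.

**Constant dimension cannot be omitted.** Let $G_{\mathbb R}=SU(2,1)$ act on coordinates $x_1,x_2,x_3$, and let $G'_{\mathbb R}=SU(1,1)$ act on $x_1,x_3$. Put $z_i=x_i/x_3$ and
$$V=\mathbb C[z_1,z_2]/\mathbb C.$$
This is the unitary cohomological module $A_{\mathfrak q}(0)$ of holomorphic functions on the ball modulo constants. The operator $h=x_1\partial_1-x_3\partial_3$ has eigenvalue $2a+b$ on $z_1^az_2^b$. So $V$ is $K'$-admissible, and hence discretely decomposable.

The spaces $\mathfrak u_y\cap\mathfrak p$ run through all lines in one of the two-dimensional spaces $\mathfrak p^\pm$. Hence the $\mathfrak w_y$ are isotropic, and they have dimension one except at a single point, where $\mathfrak w_y=0$.

The classes of $z_1$ and $z_2^2$ are killed by $x_3\partial_1$ and have $h$-weight $2$. They therefore generate two copies of the same simple $\mathfrak g'$-module.

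The algebra $\mathcal A$ acts through $SL_2$-invariant polynomial differential operators of degree zero on $\mathbb C^3$. These are polynomials in $x_1\partial_1+x_3\partial_3$ and $x_2\partial_2$, so they preserve both $\mathbb Cz_1$ and $\mathbb Cz_2^2$. The multiplicity space is thus reducible. In particular, Corollary C does not extend to all $A_{\mathfrak q}(\lambda)$ in the good range.
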